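\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}

\title{A short proof of the lower tail bounds for the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Corwin and Ghosal on the lower tail of the narrow wedge KPZ equation. Testing the stochastic Airy operator on one explicit family of functions reduces the upper bound to the Laplace transform of a single Gaussian variable. A Cameron--Martin shift gives the lower bound. The two bounds match to leading order, uniformly in $T\geq T_0$, so they also yield the whole crossover from the exponent $3$ to the exponent $5/2$.
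\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\xi$ be space-time white noise, and let $\mathcal Z$ solve the stochastic heat equation (SHE)
\[
\partial_T\mathcal Z=\tfrac12\partial_X^2\mathcal Z+\mathcal Z\xi,\qquad \mathcal Z(0,\cdot)=\delta_0 .
\]
Then $\mathcal H=\log\mathcal Z$ is the Cole--Hopf solution of the Kardar--Parisi--Zhang (KPZ) equation with narrow wedge initial data. Amir, Corwin and Quastel \cite{ACQ} proved that
\[
\Upsilon_T:=\frac{\mathcal H(2T,0)+\frac{T}{12}}{T^{1/3}}
\]
converges in law, as $T\to\infty$, to the GUE Tracy--Widom distribution, whose lower tail is cubic. Corwin and Ghosal showed that for finite $T$ the cubic decay lasts only to a depth of order $T^{2/3}$, beyond which the exponent is $5/2$. Our purpose is to reprove their theorem.

\begin{thm}[Theorem 1.1 of \cite{CG}]\label{thm:CG}
Given $\epsilon,\delta\in(0,\frac13)$ and $T_0>0$, there are positive constants $S(\epsilon,\delta,T_0)$, $C(T_0)$, $K_1(\epsilon,\delta,T_0)$ and $K_2(T_0)$ such that, whenever $s\geq S$ and $T\geq T_0$,
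\begin{align}
\PP(\Upsilon_T\leq -s)&\leq e^{-\frac{4(1-C\epsilon)}{15\pi}T^{1/3}s^{5/2}}+e^{-K_1s^{3-\delta}-\epsilon T^{1/3}s}+e^{-\frac{1-C\epsilon}{12}s^3},\label{eq:CGup}\\
\PP(\Upsilon_T\leq -s)&\geq e^{-\frac{4(1+C\epsilon)}{15\pi}T^{1/3}s^{5/2}}+e^{-K_2s^3}.\label{eq:CGlow}
\end{align}
\end{thm}

The proof in \cite{CG} goes through rigidity estimates for the Airy point process, the hardest of which requires asymptotics of the Ablowitz--Segur solution of Painlev\'e II. Zhong \cite{Zhong} obtained better rigidity estimates from the Riccati diffusion of the stochastic Airy operator. Feeding them into the argument of \cite{CG}, he removed $\delta$ and obtained $K_2=\frac{1+C\epsilon}{12}$. Tsai \cite{Tsai} found the exact rate for $s$ proportional to $T^{2/3}$ by localizing the same operator to mesoscopic intervals. Cafasso and Claeys \cite{CC}, and then Charlier, Claeys and Ruzza \cite{CCR}, derived much finer expansions by Riemann--Hilbert steepest descent.

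Our argument needs no rigidity estimates, Painlev\'e or Riemann--Hilbert asymptotics, Riccati diffusion or Tracy--Widom tail bounds. It treats all regimes together, and so it proves a sharper statement. Throughout we write $t:=T^{1/3}$ and $t_0:=T_0^{1/3}$. For $y\geq0$ let $r(y)\geq 0$ solve
\begin{equation}\label{eq:r}
\pi^2r(y)^2+2t\,r(y)=y,\qquad\text{and put}\qquad I(s):=t\int_0^s(s-y)\,r(y)\,dy .
\end{equation}
We set $r(y)=0$ for $y<0$. Both $r$ and $I$ depend on $T$.

\begin{thm}\label{thm:sharp}
Given $\epsilon,T_0>0$, there is $S(\epsilon,T_0)$ such that, whenever $s\geq S$ and $T\geq T_0$,
\[
e^{-(1+\epsilon)I(s)}\leq\PP(\Upsilon_T\leq -s)\leq e^{-(1-\epsilon)I(s)}.
\]
\end{thm}

Theorem \ref{thm:CG} follows with $C=3$, $K_1=\epsilon/60$ and $K_2=1/6$. Theorem \ref{thm:sharp} can also be deduced from the expansion in \cite{CCR}, so what is new here is the proof. It has three steps.

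\smallskip
\noindent\textbf{Step 1:} As in \cite{CG}, we replace the tail probability by a Laplace transform of the SHE. This equals $\EE e^{-W}$, where $W$ is a sum over the eigenvalues $\Lambda_k$ of the stochastic Airy operator, close to $t\sum_k(s-\Lambda_k)_+$.

\smallskip
\noindent\textbf{Step 2:} Plancherel's theorem bounds $\sum_k(s-\Lambda_k)_+$ from below by an average of the quadratic form of the operator over deterministic test functions. That average is affine in the noise, hence Gaussian. This gives the upper bound.

\smallskip
\noindent\textbf{Step 3:} We add a deterministic drift to the noise. With probability at least $\frac14$, the drifted operator lies above a noiseless one with explicit eigenvalues. This gives the lower bound.

\subsection{Laplace transform formula}

We take two results from the literature: the construction of the stochastic Airy operator \cite{RRV}, recalled in Section \ref{sec:SAO}, and the following form of the one-point formula of \cite{ACQ}. Both are also inputs to \cite{CG}, \cite{Tsai} and \cite{Zhong}, and neither is a tail estimate.

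\begin{prop}[Theorem 2.1 of \cite{BG}]\label{prop:BG}
Let $\mathbf a_1>\mathbf a_2>\cdots$ be the Airy point process. For $T>0$ and $s\in\RR$,
\begin{equation}\label{eq:BG}
Q(s):=\EE\Big[\exp\big(-e^{t(\Upsilon_T+s)}\big)\Big]=\EE\Big[\prod_{k\geq1}\frac{1}{1+e^{t(s+\mathbf a_k)}}\Big].
\end{equation}
\end{prop}

\subsection*{Outline}
Section \ref{sec:conn} identifies $I$ and records where the ideas come from. Section \ref{sec:main} reduces both theorems to an estimate on $Q$, Proposition \ref{prop:Q}. Section \ref{sec:SAO} concerns the stochastic Airy operator, and Section \ref{sec:Q} proves Proposition \ref{prop:Q}.

\section{Connections}\label{sec:conn}

\subsection{Large deviation rate function}
Since $I(0)=I'(0)=0$ and $I''(s)=t\,r(s)=t\big(\sqrt{t^2+\pi^2s}-t\big)/\pi^2$, we have
\[
I(s)=T^2\,\Phi_-\big(-sT^{-2/3}\big),\qquad
\Phi_-(z)=\frac{4}{15\pi^6}\big((1-\pi^2z)^{5/2}-1\big)+\frac{2z}{3\pi^4}-\frac{z^2}{2\pi^2}.
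\]
This is the rate function predicted in \cite{SMP}. Taking $s=-zT^{2/3}$ with $z<0$ fixed in Theorem \ref{thm:sharp} recovers the large deviation theorem of \cite{Tsai}. We do not recover the lower order terms of \cite{CC,CCR}.

\subsection{Trial functions and drifts}
Ram\'irez, Rider and Vir\'ag \cite{RRV} bound the lower tail of the Tracy--Widom$_\beta$ law from above using a single test function, and from below by a change of drift. Our proof extends that strategy from the lowest eigenvalue to a sum of eigenvalues.

The closest earlier work is \cite{Tsai}. The drift in Section \ref{sec:lower} is the one found there. That paper also applies the variational principle for sums of eigenvalues, on each mesoscopic interval separately, after localizing through the Riccati transform and changing the boundary conditions. We avoid the localization by using test functions whose frequency varies in space. They are a continuous version of the orbitals of March and Young \cite{MY} and Harriman \cite{Har} from density functional theory; see \cite{LLS} for a survey. The comparison with a noiseless operator by means of \eqref{eq:formbound} below also appears in \cite{RRV,CG}.

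\section{Proof of the main result}\label{sec:main}

The following estimate is proved in Section \ref{sec:Q}.

\begin{prop}\label{prop:Q}
Given $\eta,T_0>0$, there is $s_0(\eta,T_0)$ such that, whenever $s\geq s_0$ and $T\geq T_0$,
\[
e^{-(1+\eta)I(s)}\leq Q(s)\leq e^{-(1-\eta)I(s)}.
\]
\end{prop}

From now on, ``large $s$'' refers to a threshold that is uniform in $T\geq T_0$. We first collect some calculus facts about $I$.

\begin{lemma}\label{lem:I}
Let $s>0$, $\lambda\geq1$ and $\kappa:=t/\sqrt s$. Write $I_{5/2}:=\frac{4}{15\pi}ts^{5/2}$ and $I_3:=\frac1{12}s^3$. Then
\begin{gather}
ts^2r(s)\leq 6I(s),\qquad I(\lambda s)\leq\lambda^3I(s),\label{eq:Iscale}\\
\max\Big\{(1-\kappa)I_{5/2},\ \frac{I_3}{1+2/\kappa}\Big\}\leq I(s)\leq\min\{I_{5/2},I_3\}.\label{eq:Ibounds}
\end{gather}
In particular, $I(s)\geq c(T_0)s^{5/2}$ for $s\geq1$ and $T\geq T_0$, where $c(T_0)>0$.
\end{lemma}

\begin{proof}
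On $[0,\infty)$ the function $r(y)=(\sqrt{t^2+\pi^2y}-t)/\pi^2$ is increasing and concave, with $r(0)=0$. So $r(us)\geq u\,r(s)$ for $u\in[0,1]$, and $r(\lambda y)\leq\lambda r(y)$. Since $I(s)=ts^2\int_0^1(1-u)r(us)\,du$, this gives \eqref{eq:Iscale}. For $0\leq y\leq s$, the formula for $r$ and \eqref{eq:r} give
\[
\max\Big\{\frac{\sqrt y}{\pi}-\frac{t}{\pi^2},\ \frac{y}{2t+\pi\sqrt s}\Big\}\leq r(y)\leq\min\Big\{\frac{\sqrt y}{\pi},\ \frac{y}{2t}\Big\}.
\]
Integrating against $t(s-y)\,dy$, and using $\frac{15}{8\pi}\leq1$ and $\frac\pi2\leq2$, we get \eqref{eq:Ibounds}. The last claim follows from $I(s)\geq I_3/(1+2\sqrt s/t_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Fix $\eta\in(0,1)$. The random variable $\exp(-e^{t(\Upsilon_T+s)})$ is at least $e^{-1}$ on $\{\Upsilon_T\leq-s\}$. The random variable $\exp(-e^{t(\Upsilon_T+s+\eta s)})$ is always at most $1$, and is at most $\exp(-e^{\eta t_0s})$ on $\{\Upsilon_T>-s\}$. Hence
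\[
Q\big((1+\eta)s\big)-\exp(-e^{\eta t_0s})\leq\PP(\Upsilon_T\leq-s)\leq e\,Q(s).
\]
For large $s$, Proposition \ref{prop:Q} and Lemma \ref{lem:I} give $Q((1+\eta)s)\geq e^{-(1+\eta)^4I(s)}\geq e^{-2s^3}\geq2\exp(-e^{\eta t_0s})$, and therefore
\[
\tfrac12e^{-(1+\eta)^4I(s)}\leq\PP(\Upsilon_T\leq-s)\leq e^{1-(1-\eta)I(s)}.
\]
As $\eta$ is arbitrary and $I(s)\to\infty$ uniformly in $T\geq T_0$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:CG}}
For large $s$, Theorem \ref{thm:sharp} and \eqref{eq:Ibounds} give
\[
\PP(\Upsilon_T\leq-s)\geq2e^{-(1+2\epsilon)I(s)}\geq e^{-(1+2\epsilon)I_{5/2}}+e^{-(1+2\epsilon)I_3},
\]
which implies \eqref{eq:CGlow}. For \eqref{eq:CGup}, it suffices to show that $e^{-(1-\epsilon)I(s)}$ is bounded by one of the three terms. We use \eqref{eq:Ibounds} in each case.
\begin{itemize}
\item If $\kappa\leq\epsilon$, then $(1-\epsilon)I(s)\geq(1-3\epsilon)I_{5/2}$.
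\item If $\kappa\geq1/\epsilon$, then $(1-\epsilon)I(s)\geq(1-3\epsilon)I_3$.
\item If $\epsilon<\kappa<1/\epsilon$, then $I(s)\geq\epsilon s^3/36$ and $\epsilon ts\leq s^{3/2}$. So $(1-\epsilon)I(s)\geq\epsilon s^3/54\geq\frac{\epsilon}{60}s^{3}+\epsilon ts$ for large $s$.\qed
\end{itemize}

\section{Stochastic Airy operator}\label{sec:SAO}

\subsection{Definition}
We recall the construction of \cite[Section 2]{RRV}. Let $B$ be a standard Brownian motion and $\bar B_x:=\int_x^{x+1}B_y\,dy$. Let $L^*$ be the space of complex functions $f\in H^1(0,\infty)$ with $f(0)=0$ and $\int x|f|^2<\infty$. Integrals without limits are over $(0,\infty)$, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$. The operator $-\partial_x^2+x+\sqrt2B'$ is defined by the quadratic form
\[
q_B(f):=\int\big(|f'|^2+x|f|^2\big)\,dx+\sqrt2\int|f|^2\,dB,\qquad f\in L^*,
\]
where $\int|f|^2dB:=\int|f|^2\bar B'\,dx+\int(|f|^2)'(\bar B-B)\,dx$. For compactly supported $f$ this equals $-\int(|f|^2)'B\,dx$, which is the Wiener integral of $|f|^2$.

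For every $\eta\in(0,1)$ there is an almost surely finite random variable $M_\eta$ such that
\begin{equation}\label{eq:formbound}
\sqrt2\,\Big|\int|f|^2dB\Big|\leq\eta\int\big(|f'|^2+x|f|^2\big)\,dx+M_\eta\|f\|^2\qquad\text{for all }f\in L^*.
\end{equation}
Here is the argument of \cite{RRV}. By the reflection principle and Borel--Cantelli, $|\bar B'|$ and $|\bar B-B|$ are bounded by $\ell(x):=C_B\sqrt{\log(2+x)}$, for a finite random $C_B$. So the left side is at most $\eta\|f'\|^2+\int(\sqrt2\ell+2\ell^2/\eta)|f|^2$, and we may take $M_\eta=\sup_{x\geq0}(\sqrt2\ell+2\ell^2/\eta-\eta x)$.

By \eqref{eq:formbound}, the form $q_B$ is closed and bounded below. Since $L^*$ embeds compactly in $L^2$, there is an orthonormal basis of eigenfunctions $\psi_k$, with eigenvalues $\Lambda_1\leq\Lambda_2\leq\cdots\to\infty$ given by the min-max principle, and
\begin{equation}\label{eq:spectral}
q_B(f)=\sum_k\Lambda_k|\langle\psi_k,f\rangle|^2,\qquad f\in L^*.
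\end{equation}

\begin{prop}[Theorem 1.1 of \cite{RRV}, with $\beta=2$]
The sequence $(-\Lambda_k)_{k\geq1}$ has the law of the edge limit of the GUE, that is, of the Airy point process.
\end{prop}

Thus \eqref{eq:BG} becomes
\begin{equation}\label{eq:QW}
Q(s)=\EE\,e^{-W(B)},\qquad W(B):=\sum_k\varphi\big(t(s-\Lambda_k)\big),\qquad\varphi(y):=\log(1+e^y).
\end{equation}
All we use about $\varphi$ is that it is increasing and that $y_+\leq\varphi(y)\leq y_++e^{-|y|}$.

\subsection{A Gaussian lower bound for sums of eigenvalues}

\begin{lemma}\label{lem:trial}
Let $\rho$ be a function on $[0,\infty)$ that is positive on $(0,s)$ and zero elsewhere, with $\sqrt\rho$ Lipschitz. Then, almost surely,
\[
\sum_k(s-\Lambda_k)_+\geq\int\Big((s-x)\rho-\frac{\pi^2}{3}\rho^3-\big|(\sqrt\rho)'\big|^2\Big)dx-\sqrt2\int\rho\,dB .
\]
\end{lemma}

\begin{proof}
Put $F(x):=\int_0^x\rho$. For $p\in\RR$ define $f_p:=\sqrt\rho\,e^{2\pi\ii pF}\in L^*$, so that
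\[
|f_p|^2=\rho,\qquad|f_p'|^2=\big|(\sqrt\rho)'\big|^2+4\pi^2p^2\rho^3 .
\]
Since $\int_{-1/2}^{1/2}4p^2\,dp=\frac13$, the right side of the lemma equals $\int_{-1/2}^{1/2}\big(s\|f_p\|^2-q_B(f_p)\big)dp$. By \eqref{eq:spectral}, this is at most
\[
\sum_k(s-\Lambda_k)_+\int_\RR|\langle\psi_k,f_p\rangle|^2\,dp .
\]
The substitution $u=F(x)$ shows that $p\mapsto\int\psi_k\overline{f_p}\,dx$ is the Fourier transform of the function $(\psi_k/\sqrt\rho)\circ F^{-1}$ on $(0,F(s))$. By Plancherel's theorem, the $p$-integral above equals $\int_0^s|\psi_k|^2dx\leq1$.
\end{proof}

\section{Proof of Proposition \ref{prop:Q}}\label{sec:Q}

Both bounds come from one maximization. For $y\geq0$, the function
\[
g_y(a):=ya-\frac{\pi^2}{3}a^3-ta^2
\]
increases from $0$ on the interval $0\leq a\leq r(y)$, and reaches its maximum over $a\geq0$ at $a=r(y)$. By \eqref{eq:r}, the maximal value is
\begin{equation}\label{eq:G}
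G(y):=g_y\big(r(y)\big)=\frac{2\pi^2}{3}r(y)^3+t\,r(y)^2 .
\end{equation}
Differentiating \eqref{eq:r} gives $(2\pi^2r+2t)r'=1$, so $G'=r$. Hence $G$ is increasing, $G(y)\leq y\,r(y)$, and
\[
I(s)=t\int_0^sG(y)\,dy .
\]

\subsection{Proof of the upper bound}
Let $s\geq2$ and let $\rho$ be as in Lemma \ref{lem:trial}. We have $W\geq t\sum_k(s-\Lambda_k)_+$ and $\EE\exp(\sqrt2\,t\int\rho\,dB)=\exp(t^2\int\rho^2)$. So \eqref{eq:QW} and Lemma \ref{lem:trial} give
\begin{equation}\label{eq:TF}
-\log Q(s)\geq t\int_0^sg_{s-x}\big(\rho(x)\big)\,dx-t\int_0^s\big|(\sqrt\rho)'\big|^2dx .
\end{equation}
We take the pointwise maximizer, cut off at both ends:
\[
\rho(x):=\chi(x)^2\,r(s-x),\qquad\chi(x):=\min\{1,\,x,\,s-x\},\qquad0\leq x\leq s .
\]
The first integrand in \eqref{eq:TF} is then nonnegative, and it equals $G(s-x)$ on $[1,s-1]$. So the first term is at least $I(s)-2tG(s)\geq I(s)-2ts\,r(s)$.

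For the second term write $y=s-x$. Concavity gives $r'(y)\leq r(y)/y$. As $|\chi'|\leq1$ and $\chi\leq y$,
\[
\big|(\sqrt\rho)'\big|\leq\sqrt{r(y)}+\chi\,\frac{\sqrt{r(y)}}{2y}\leq\frac32\sqrt{r(s)} .
\]
In particular $\sqrt\rho$ is Lipschitz. By \eqref{eq:TF} and \eqref{eq:Iscale},
\[
-\log Q(s)\geq I(s)-\frac{17}{4}\,ts\,r(s)\geq\Big(1-\frac{26}{s}\Big)I(s).
\]
This proves the upper bound, in fact for every $T>0$.\qed

\subsection{Proof of the lower bound}\label{sec:lower}
Fix $\eta\in(0,\frac12)$, and choose $m=m(\eta)\geq0$ with $\PP(M_\eta\leq m)\geq\frac34$. For $s\geq1$ set
\[
N:=\Big\lceil\frac{s+m}{1-\eta}\Big\rceil,\qquad v(x):=2t\,r(N-x),\qquad h(x):=\frac1{\sqrt2}\int_0^xv .
\]
Below, $C$ denotes constants that depend only on $T_0$. The event $E:=\{M_\eta\leq m\}\cap\{\int v\,dB\leq0\}$ has probability at least $\frac14$. By the Cameron--Martin formula,
\begin{equation}\label{eq:CM}
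Q(s)=\EE\Big[e^{-W(B+h)-\int h'dB-\frac12\|h'\|^2}\Big]\geq\exp\Big(-t^2\int_0^Nr^2\Big)\,\EE\big[\mathbf 1_E\,e^{-W(B+h)}\big].
\end{equation}

We now bound $W(B+h)$ on $E$. Note that $q_{B+h}(f)=q_B(f)+\int v|f|^2$. By \eqref{eq:r}, the potential
\[
U(x):=x+v(x)-N=(x-N)_+-\pi^2r(N-x)^2
\]
is nondecreasing. Using \eqref{eq:formbound}, $v\geq0$ and $s+m\leq(1-\eta)N$, we get on $E$, for all $f\in L^*$,
\[
\frac{q_{B+h}(f)-s\|f\|^2}{1-\eta}\geq\int\big(|f'|^2+U|f|^2\big)\,dx\geq\sum_{j\geq0}\int_j^{j+1}\big(|f'|^2+U(j)|f|^2\big)\,dx .
\]
If we allow $f$ to jump at the integers and drop the condition $f(0)=0$, the last form is a direct sum of Neumann problems on unit intervals. With $r_j:=r(N-j)$, its eigenvalues are
\[
\mu_{j,n}=U(j)+\pi^2n^2=\pi^2(n^2-r_j^2)+(j-N)_+,\qquad j,n\geq0 .
\]
By the min-max principle, $\Lambda_k(B+h)-s$ is at least $1-\eta$ times the $k$th smallest of the $\mu_{j,n}$. Hence, on $E$,
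\[
W(B+h)\leq\sum_{j,n}\varphi\big(-(1-\eta)t\mu_{j,n}\big)\leq t\sum_{j,n}(-\mu_{j,n})_++\sum_{j,n}e^{-t_0|\mu_{j,n}|/2}.
\]
Since $r_j=0$ for $j\geq N$, we have $|\mu_{j,n}|\geq(n-r_j)^2+(j-N)_+$, so the last sum is at most $CN$. In the other sum only $j<N$ contributes, and $\sum_{n\geq0}(a^2-n^2)_+\leq a^2+\frac23a^3$ for $a\geq0$. Therefore, on $E$,
\[
W(B+h)\leq t\sum_{i=1}^N\frac{2\pi^2}{3}r(i)^3+\pi^2tN\,r(N)^2+CN .
\]

We insert this in \eqref{eq:CM}, use $\int_0^Nr^2\leq\sum_{i=1}^Nr(i)^2$, and recognize $G$ from \eqref{eq:G}:
\[
-\log Q(s)\leq t\sum_{i=1}^NG(i)+\pi^2tN\,r(N)^2+CN .
\]
The first term is at most $I(N+1)$. The second is at most $6\pi N^{-1/2}I(N)$, by $\pi r(N)\leq\sqrt N$ and \eqref{eq:Iscale}. The third is at most $CN^{-3/2}I(N)$, by the last claim of Lemma \ref{lem:I}. Applying \eqref{eq:Iscale} once more,
\[
-\log Q(s)\leq\big(1+Cs^{-1/2}\big)\Big(\frac{N+1}{s}\Big)^3I(s).
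\]
As $s\to\infty$, the factor in front of $I(s)$ tends to $(1-\eta)^{-3}$, uniformly in $T\geq T_0$. Since $\eta$ is arbitrary, the lower bound follows.\qed

\end{document}
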